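\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{The optimal transmission eigenvalue-free region\\ in the anisotropic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} If $c_1\neq c_2$ and $c_1n_1\neq c_2n_2$ on the boundary, the
interior transmission eigenvalues satisfy $|\im\lambda|\le C|\lambda|^{2/3}$.
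The exponent $2/3$ cannot be lowered.

\section{Introduction and statement of results}

Throughout the paper $\Omega$ is a bounded connected open subset of $\R^d$,
$d\ge2$, its boundary $\Gamma$ is of class $C^\infty$, and $\nu$ is the outward
unit normal. Given positive functions $c_j,n_j\in C^\infty(\overline\Omega)$,
$j=1,2$, we call $\lambda\in{\bf C}\setminus\{0\}$ a transmission eigenvalue
when the system
\begin{equation}\label{itp}
\left\{\begin{array}{ll}
(\nabla c_j\nabla+\lambda n_j)u_j=0 &\mbox{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad \la c_1\nabla u_1,\nu\ra=\la c_2\nabla u_2,\nu\ra&\mbox{on }\Gamma,
\end{array}\right.
\end{equation}
has a solution $(u_1,u_2)\neq(0,0)$. We ask how far from the real axis these
numbers can lie when
\begin{equation}\label{c1}
c_1(x)n_1(x)\neq c_2(x)n_2(x),\quad\forall x\in\Gamma,
\end{equation}
\begin{equation}\label{c2}
c_1(x)\neq c_2(x),\quad\forall x\in\Gamma.
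\end{equation}
Under (\ref{c2}) the boundary problem (\ref{itp}) is elliptic, so its solutions
are smooth on $\overline\Omega$. The main result is

\begin{Theorem}\label{T1}
Assume (\ref{c1}) and (\ref{c2}). Then, for some $C>0$, no transmission
eigenvalue lies in
\begin{equation}\label{region}
\left\{\lambda\in{\bf C}:\ |\im\lambda|\ge C|\lambda|^{2/3}\right\}.
\end{equation}
\end{Theorem}

\noindent
{\bf Remark 1.} Put $m_j=n_j/c_j$. Under the same assumptions Vodev
\cite[Theorem 1.2]{V1} obtained the free region $\re\lambda\ge0$,
$|\im\lambda|\ge C(\re\lambda+1)^{4/5}$. He reached the exponent $3/4+\epsilon$
when $m_1$ and $m_2$ either differ everywhere or agree everywhere on $\Gamma$.
In the first of these two cases he later obtained, for $\re\lambda\gg1$, the
region $|\im\lambda|\ge C|\lambda|^{1/2}\log|\lambda|$, and without the
logarithm if $(c_1-c_2)(c_1n_1-c_2n_2)<0$; see \cite{V3}. Theorem \ref{T1} adds
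nothing in that case. As soon as $m_1=m_2$ at one point of $\Gamma$, the bounds
of \cite{V1} have to our knowledge remained the best available (compare the
introduction of \cite{V5}). Whether they can be improved is left open in
\cite[Section 2]{V3}.

\medskip
The region (\ref{region}) is the best possible under (\ref{c1}) and (\ref{c2}),
even if $m_1=m_2$ on all of $\Gamma$.

\begin{Theorem}\label{T2}
Let $\Omega$ be the unit ball and let $m\in C^\infty(\overline\Omega)$ be
positive, radial and equal to $|x|^{-2}$ near $\Gamma$. Take $c_1=n_1=1$,
$c_2=\kappa$, $n_2=\kappa m$, with a sufficiently small constant $\kappa>0$.
Then there are $\zeta_*\in{\bf C}$ with $\im\zeta_*>0$ and transmission
eigenvalues
$$\lambda_\ell=\mu_\ell+\mu_\ell^{2/3}(\zeta_*+o(1)),\qquad
\mu_\ell=\ell(\ell+d-2),\quad \ell\to\infty.$$
\end{Theorem}

\noindent
{\bf Remark 2.} In this example $(c_1-c_2)(c_1n_1-c_2n_2)>0$ on $\Gamma$. Hence
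the assumption $m_1\neq m_2$ cannot be removed from the logarithmic bound of
\cite[Theorem 2.2]{V3}.

\medskip
Let $N(r)$ count, with multiplicity, the transmission eigenvalues with
$|\lambda|\le r^2$. Petkov and Vodev \cite{PV} proved that, under (\ref{c1}) and
(\ref{c2}), a free region $|\im\lambda|\ge C(|\re\lambda|+1)^{1-s/2}$,
$0<s\le1$, implies the Weyl formula with remainder
$O_\epsilon(r^{d-s+\epsilon})$. So far one could take $s=2/5$ in this
generality. We obtain

\begin{corol}
Assume (\ref{c1}) and (\ref{c2}). With $\omega_d$ the volume of the unit ball,
we have for every $\epsilon>0$
$$N(r)=\frac{\omega_d\,r^d}{(2\pi)^d}\int_\Omega\left(m_1^{d/2}+m_2^{d/2}\right)dx
+O_\epsilon\left(r^{d-2/3+\epsilon}\right).$$
\end{corol}

The proof of Theorem \ref{T1} works equally well when the $c_j$ are smooth,
real, symmetric, positive definite matrices. For $x\in\Gamma$ and $\xi$ tangent
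to $\Gamma$ at $x$, set
$$b_j(x)=n_j\la c_j\nu,\nu\ra,\qquad
q_j(x,\xi)=\la c_j\nu,\nu\ra\la c_j\xi,\xi\ra-\la c_j\nu,\xi\ra^2.$$

\begin{Theorem}\label{T3}
The conclusion of Theorem \ref{T1} holds for matrix-valued $c_j$, provided
\begin{equation}\label{c3}
b_1(x)\neq b_2(x),\qquad q_1(x,\xi)\neq q_2(x,\xi),\qquad
\forall x\in\Gamma,\ \xi\neq0.
\end{equation}
\end{Theorem}

For scalar $c_j$, (\ref{c3}) is just (\ref{c1}) and (\ref{c2}), so we only prove
Theorem \ref{T3}. The second part of (\ref{c3}) is the complementing condition
for (\ref{itp}), and again gives smoothness of the solutions. Under such
conditions Nguyen and Nguyen \cite{NN} found the leading term of $N(r)$ for
coefficients of low regularity.

Parabolic free regions first appeared in \cite{HKOP}, in the isotropic case
$c_1=c_2=1$, which we do not consider. For that case see \cite{V1}, \cite{V2}
and the optimal result in \cite{V3}. The exponent $2/3$ was suggested in
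\cite{PV} for strictly concave domains.

As in \cite{V1}, we reduce the problem to the boundary. Put
$h=|\lambda|^{-1/2}$ and $\theta=h^2\im\lambda$. In Section 3 we approximate the
two Dirichlet-to-Neumann maps by square roots of accretive operators, for
$\theta\ge Ch^{2/3}$. The closest earlier result is \cite[Theorem 1.2]{V4},
where a parametrix gives an $L^2$ error $O(h/\theta)$ for
$\theta\ge h^{2/3-\epsilon}$. We need a smaller error, in weighted norms, and
obtain it from the classical Riccati factorization and energy estimates.

The main difficulty is to invert the difference of the two square roots. Where
$m_1-m_2$ changes sign, the two glancing sets may cross transversally. The
commutator of the square roots is then of size $h/\theta$, and it must be
compared with $\theta$, so it is not a perturbation when $\theta\ll h^{1/2}$.
In Section 5 we use wave packets of width $h^{1/3}$ to replace the operators
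under the square roots by affine functions of $(x,hD_x)$. The resulting model is
a Volterra equation, for which we prove a uniform estimate in Section 4.
Theorem \ref{T2} is proved in Section 6.

\section{Square roots of accretive operators}

Let $\theta>0$ and let $p$ be a self-adjoint operator in a Hilbert space $H$. We
associate with $p$
$$Z=\theta+ip,\qquad X=Z^{1/2},\qquad S=e^{-i\pi/4}X,\qquad
\|f\|_p=\theta^{1/2}\|X^{-1/2}f\|,$$
all powers being principal. Note that $S^2=p-i\theta$. The product of
$\re(e^{i\pi/4}X)$ and $\re(e^{-i\pi/4}X)$ is $\theta/2$. The spectral theorem
gives
\begin{equation}\label{basic}
|X|\ge\theta^{1/2},\qquad |X|/\sqrt2\le\re X\le|X|,\qquad
\re(e^{\pm i\pi/4}X)\ge\tfrac12\theta|X|^{-1},
\end{equation}
\begin{equation}\label{square}
\int_0^\infty t^{2a-1}\|X^ae^{-tX}f\|^2dt\le C_a\|f\|^2,\qquad a>0,
\end{equation}
and (\ref{square}) also holds for $X^*$. We have
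$\|f\|_p\le\theta^{1/4}\|f\|$. If $\|p\|\lesssim1$ and $\theta\le1$, then
$\|f\|_p\gtrsim\theta^{1/2}\|f\|$.

Let $\tilde p$ be self-adjoint in a second Hilbert space $\tilde H$, and let
$U:H\to\tilde H$ satisfy $\|U\|\lesssim1$. Interpolation and duality yield the
implication
\begin{equation}\label{interp}
\|(\theta+i\tilde p)Uf\|\lesssim\|Zf\|\ \ \forall f\quad\Longrightarrow\quad
\|U^*G\|_p\lesssim\|G\|_{\tilde p}\ \ \forall G.
\end{equation}

\begin{lemma}\label{L21}
If $p$ is bounded, the map ${\cal L}B=SB+BS$ is invertible on bounded
operators, and
$$\|X^{k/2}({\cal L}^{-k}B)X^{k/2}\|\lesssim\|B\|,\qquad k=1,2.$$
\end{lemma}

{\it Proof.} Up to a factor of modulus one,
${\cal L}^{-k}B=\int_0^\infty t^{k-1}e^{-tX}Be^{-tX}dt$. Apply the
Cauchy--Schwarz inequality and (\ref{square}) with $a=k/2$.
\eproof

Except in Proposition \ref{model} and its proof, we suppose from now on that
\begin{equation}\label{eps}
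0<\theta\le1,\qquad \eps:=h^{1/3}\theta^{-1/2}\le\eps_0,
\end{equation}
where $\eps_0$ is a small constant. Thus $h^{1/3}\le\eps$,
$h^{2/3}=\eps^2\theta$ and $h\le h\theta^{-1/2}=\eps^3\theta$. Implicit
constants are independent of $h$, $\theta$ and $\eps_0$.

\begin{lemma}\label{L22}
Let $\|p\|\lesssim1$. Let $\gamma$ be self-adjoint, with
$1\lesssim\gamma\lesssim1$ and $\|[p,\gamma]\|\lesssim h$, and put
$Y=\gamma X\gamma$. Then $\|\gamma^{\pm1}f\|_p\lesssim\|f\|_p$, and
$$\|Y^2-\gamma^4Z\|\lesssim\eps^3\theta,\qquad
\theta\int_0^\infty\|e^{-tY}f\|^2dt\lesssim\|f\|_p^2.$$
\end{lemma}

{\it Proof.} The first bound follows from (\ref{interp}), because
$\|Z\gamma^{\pm1}f\|\lesssim\|Zf\|$. Since ${\cal L}[S,\gamma]=[p,\gamma]$,
Lemma \ref{L21} gives $\|[X,\gamma]\|\lesssim h\theta^{-1/2}$, whence the second
bound.

Put $\Lambda=\re X$ and $V=\Lambda^{-1}X$. Then $\re V=1$ and
$[V,\gamma]=\Lambda^{-1}([X,\gamma]-[\Lambda,\gamma]V)=O(h/\theta)$. The
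positive operator $A=\gamma^{-1}\Lambda^{-1}\gamma^{-1}$ therefore satisfies
$\re(AY)=\re(\gamma^{-1}V\gamma)\ge1/2$. For $w=e^{-tY}f$ we get
$\partial_t\la Aw,w\ra\le-\|w\|^2$. Integrating and using
$\theta\la Af,f\ra\lesssim\|\gamma^{-1}f\|_p^2$, we obtain the third bound.
\eproof

\begin{prop}\label{riccati}
Let $p(y)$, $0\le y\le\delta$, be a smooth family of self-adjoint operators with
$\|p\|+\|p'\|+\|p''\|\lesssim1$. Let $v\in C^2([0,\delta];H)$ vanish near
$y=\delta$, and put $G=-h^2v''+(p-i\theta)v$. Then, for all $k\in H$,
$$|\la hv'(0)+S(0)v(0),k\ra|\lesssim
\left(\eps^3\|v(0)\|_{p(0)}+h^{-3/2}\|G\|_{L^2((0,\delta);H)}\right)\|k\|_{p(0)}.$$
\end{prop}

{\it Proof.} Differentiating $S^2=p-i\theta$ gives ${\cal L}S'=p'$ and
${\cal L}S''=p''-2(S')^2$. Define $K={\cal L}^{-1}S'={\cal L}^{-2}p'$. By Lemma
\ref{L21},
$$\|X^{1/2}S'X^{1/2}\|+\|XKX\|\lesssim1,\qquad\|S'\|\lesssim\theta^{-1/2}.$$
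Differentiating ${\cal L}K=S'$, we find
$$K'={\cal L}^{-2}\left(p''-2(S')^2\right)-{\cal L}^{-1}(S'K+KS').$$
Since $\|X^{-1}\|\le\theta^{-1/2}$, each of $(S')^2$, $X^{1/2}S'KX^{1/2}$,
$X^{1/2}KS'X^{1/2}$ and $XK^2X$ is $O(\theta^{-1})$. As ${\cal L}$ commutes with
left and right multiplication by powers of $X$, Lemma \ref{L21} shows that
$B=K'-K^2$ satisfies $\|XBX\|\lesssim\theta^{-1}$.

Put $w=hv'+(S+hK)v$. A direct computation gives
$$hw'=(S+hK)w+h^2Bv-G.$$
Let $\Lambda=\re X$. By (\ref{basic}), $\re(\Lambda S)\gtrsim\theta$ and
$\re(\Lambda^{-1}S)\gtrsim\theta|X|^{-2}$. Moreover $h\Lambda'$, $h\Lambda K$
and $hK\Lambda$ are $O(\eps^3\theta)$. Hence, with some $c>0$,
\begin{align*}
h\partial_y\la\Lambda w,w\ra&\ge c\theta\|w\|^2
-Ch^4\theta^{-3}\|X^{-1}v\|^2-C\theta^{-1}\|G\|^2,\\
h\partial_y\la\Lambda^{-1}v,v\ra&\le-c\theta\|X^{-1}v\|^2+C\theta^{-1}\|w\|^2.
\end{align*}
We integrate both inequalities and use the second to eliminate
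$\int\|X^{-1}v\|^2dy$ from the first. With $X_0=X(0)$, this gives
\begin{multline*}
h\|X_0^{1/2}w(0)\|^2+\theta\int\|w\|^2dy\\
\lesssim h^5\theta^{-4}\|X_0^{-1/2}v(0)\|^2
+h^4\theta^{-5}\int\|w\|^2dy+\theta^{-1}\int\|G\|^2dy.
\end{multline*}
Since $h^4\theta^{-5}=\eps^{12}\theta$, the middle term on the right is
absorbed, and
$$\theta^{-1/2}\|X_0^{1/2}w(0)\|\lesssim\eps^6\|v(0)\|_{p(0)}+h^{-3/2}\|G\|_{L^2}.$$
Finally,
$\theta^{-1/2}\|X_0^{1/2}hK(0)v(0)\|\lesssim\eps^3\|v(0)\|_{p(0)}$.
\eproof

The next estimate is the core of the argument. It is proved in Section 4.

\begin{prop}\label{model}
Let $\ell_1,\ell_2$ be real affine functions of $(x,hD_x)$, acting in
$L^2(\R^{d-1})$, and let $\theta>0$, $\kappa>0$, $\kappa\neq1$. Put
$$X_j=(\theta+i\ell_j)^{1/2},\qquad T=X_1-\kappa X_2,\qquad
\|f\|_*^2=\|f\|_{\ell_1}^2+\|f\|_{\ell_2}^2.$$
Then every Schwartz function $f$ satisfies
\begin{equation}\label{modelest}
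\|f\|_*\le C\sup_{g\neq0}\frac{|\la Tf,g\ra|}{\|g\|_*}.
\end{equation}
The constant depends only on $\kappa$, and is locally bounded on
$(0,1)\cup(1,\infty)$.
\end{prop}

With $M=\theta^{1/2}(|X_1|^{-1}+|X_2|^{-1})^{1/2}$, the estimate reads
$\|Mf\|\le C\|M^{-1}Tf\|$. It can therefore be squared and integrated with
respect to parameters.

\section{Approximation near the boundary}

Assume (\ref{c3}) and let $(u_1,u_2)$ solve (\ref{itp}). After complex
conjugation we may suppose $\im\lambda>0$. Set
$$h=|\lambda|^{-1/2},\qquad z=h^2\lambda,\qquad\theta=\im z.$$
Then (\ref{eps}) means that $\lambda$ lies in (\ref{region}) with
$C=\eps_0^{-2}$. Norms without a subscript are those of $L^2(\Gamma)$, and
$\|f\|_{H^1}^2=\|f\|^2+\|h\nabla_\Gamma f\|^2$. Put
$$f=u_j|_\Gamma,\qquad g=h\la c_j\nabla u_j,\nu\ra|_\Gamma,\qquad
F=\|f\|_{H^1}+\|g\|,\qquad\gamma_j=b_j^{1/4}.$$
By (\ref{itp}), $f$ and $g$ do not depend on $j$. We use the standard
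semi-classical calculus on $\Gamma$, see \cite{DS}, \cite{Zw}.

\begin{Theorem}\label{DN}
There are self-adjoint, compactly microlocalized $h$-pseudo-differential
operators $P_1,P_2$ on $\Gamma$, with real principal symbols bounded in
$C_0^\infty(T^*\Gamma)$ uniformly in $z$, which have the following property. If
(\ref{eps}) holds and $Y_j=\gamma_j(\theta+iP_j)^{1/2}\gamma_j$, then
$F\lesssim\|f\|$ and
\begin{equation}\label{DNest}
|\la g-e^{-i\pi/4}Y_jf,k\ra|\lesssim\eps\|f\|_{P_j}\|k\|_{P_j},\qquad
\forall k\in L^2(\Gamma),\ j=1,2.
\end{equation}
\end{Theorem}

We omit the index $j$ when it plays no role. The proof needs two lemmas.

\begin{lemma}\label{agmon}
Let $\varphi=\delta_0\theta h^{-1}{\rm dist}(x,\Gamma)$, with a small constant
$\delta_0>0$. Then
$$\|e^\varphi u\|_{L^2(\Omega)}^2+\|e^\varphi h\nabla u\|_{L^2(\Omega)}^2
\lesssim h\theta^{-1}F^2.$$
\end{lemma}

{\it Proof.} Call the two terms on the left $A^2$ and $B^2$. Multiply the
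equation by $h^2e^{2\varphi}\bar u$ and integrate by parts. The imaginary and
real parts give
$$\theta A^2\lesssim\delta_0\theta AB+hF^2,\qquad
B^2\lesssim A^2+\delta_0\theta AB+hF^2.$$
For small $\delta_0$ these imply the claim.
\eproof

Let $(y,x')\in[0,\delta]\times\Gamma$ be the boundary normal coordinates of the
metric $nc^{-1}$. They depend on $j$, but agree on $\Gamma$. Writing
$n\,dx=\varrho\,dy\,dS$, we have
$$\la c\nabla u,\nabla u\ra\,dx=\left(|\partial_yu|^2+r(y,x',d_{x'}u)\right)
\varrho\,dy\,dS,$$
where $r$ is a positive definite quadratic form. At $y=0$,
$$\varrho=b^{1/2}=\gamma^2,\qquad \gamma^4r=q,\qquad
\la c\nabla u,\nu\ra=-\varrho\,\partial_yu.$$
Take $\chi(y)$ equal to $1$ near $0$ and to $0$ near $\delta$, and put
$v=\chi\varrho^{1/2}u$. Since $\theta/h\ge h^{-1/3}$, Lemma \ref{agmon} gives
\begin{equation}\label{eqv}
-h^2v''+(Q(y)-i\theta)v=O(h^\infty)F\quad\mbox{in }L^2((0,\delta)\times\Gamma).
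\end{equation}
Here $Q(y)=h^2A(y)-\re z$, and $A(y)$ is a smooth family of self-adjoint
differential operators on $L^2(\Gamma)$, independent of $h$, with principal
symbol $r$. The boundary values are
\begin{equation}\label{bv}
v(0)=\gamma f,\qquad -\gamma hv'(0)=g+h\vartheta f,
\end{equation}
with a fixed function $\vartheta\in C^\infty(\Gamma)$.

Fix a large number $a$. By a cut-off we mean an operator
$\Psi=\Psi(-h^2\Delta_\Gamma)$, where $\Psi\in C^\infty(\R;[0,1])$ is supported
in $(a,\infty)$ and equals $1$ near $+\infty$. Set
$$M(\Psi)^2=\|\Psi f\|_{H^1}^2+\|\Psi g\|^2
+h^{-1}\sum_{j=1}^2\int\left(\|\Psi v_j\|_{H^1}^2+\|h\Psi v_j'\|^2\right)dy.$$

\begin{lemma}\label{high}
If $a$ is large enough, then $M(\Psi)=O(h^\infty)F$ for every cut-off $\Psi$.
\end{lemma}

{\it Proof.} We use a Rellich identity, as in \cite[Section 3]{V3}, and work
near one component of $\Gamma$ at a time. Let $\widetilde\Psi$ be a cut-off
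equal to $1$ near $\supp\Psi$, and put
$\widetilde M=M(\widetilde\Psi)+h^NF$ with $N$ arbitrary. By Lemma \ref{agmon},
$M(\Psi)=O(h^{-1/2})F$ for every cut-off. So it suffices to prove
$M(\Psi)=O(h\widetilde M)$ and to iterate. In this proof $C$ is independent of
$a$ and $\Psi$, whereas $O(\cdot)$ may depend on them.

The function $w=\Psi\gamma v$ solves $-h^2w''+(Q-i\theta)w=G$, where
$G=[Q,\Psi\gamma]v+O(h^\infty)F$. Hence
$\int\|G\|^2dy=O(h^3\widetilde M^2)$. By (\ref{bv}),
\begin{equation}\label{bw}
\|w(0)-\gamma^2\Psi f\|_{H^1}+\|hw'(0)+\Psi g\|=O(h\widetilde M).
\end{equation}
On the range of $\Psi$ we have $\|w\|\le a^{-1/2}\|h\nabla_\Gamma w\|$. Thus
$\|w\|_{H^1}^2\le C\la Qw,w\ra$ for large $a$, and integration by parts gives
\begin{equation}\label{en}
h^{-1}\int\left(\|w\|_{H^1}^2+\|hw'\|^2\right)dy\le C\|w(0)\|\,\|hw'(0)\|
+O(h^2\widetilde M^2).
\end{equation}
Next we integrate the identity
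$$\partial_y\left(\|hw'\|^2-\la Qw,w\ra\right)
=-2\re\la G+i\theta w,w'\ra-\la Q'w,w\ra.$$
It shows that $\left|\,\|hw'(0)\|^2-\la Q(0)w(0),w(0)\ra\right|$ is also bounded
by an expression of the form on the right of (\ref{en}).

Put $K^2=\|\Psi f\|_{H^1}^2+\|\Psi g\|^2$. Using (\ref{bw}), $\gamma^4r=q$ and
$\|\Psi f\|\le a^{-1/2}K$, we obtain for $j=1,2$
$$\left|\,\|\Psi g\|^2-\int_\Gamma q_j(x',h\nabla_\Gamma\Psi f)\,dS\right|
\le Ca^{-1/2}K^2+O(h^2\widetilde M^2).$$
By (\ref{c3}), the form $q_1-q_2$ is definite, with constant sign on the
component. Subtracting the two estimates therefore bounds
$\|h\nabla_\Gamma\Psi f\|^2$, and then either of them bounds $\|\Psi g\|^2$. The
result is $K^2\le Ca^{-1/2}K^2+O(h^2\widetilde M^2)$, so $K=O(h\widetilde M)$
for large $a$. Now (\ref{bw}), (\ref{en}) and
$\Psi v=\gamma^{-1}(w+[\gamma,\Psi]v)$ give $M(\Psi)=O(h\widetilde M)$.
\eproof

{\it Proof of Theorem \ref{DN}.} Choose real $\psi_0,\psi_1\in C_0^\infty(\R)$
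with $\psi_0=1$ on $[-1,a+2]$ and $\psi_1=1$ near $\supp\psi_0$. We use the same
letters for these functions of $-h^2\Delta_\Gamma$. Define
$$p(y)=\psi_1Q(y)\psi_1,\qquad P=p(0),\qquad\tilde v=\psi_0v.$$
The family $p$ satisfies the assumptions of Proposition \ref{riccati}. Let
$\Psi$ be a cut-off equal to $1$ on $[a+1,\infty)$. The operators $(p-Q)\psi_0$
and $[Q,\psi_0](1-\Psi)$ are $O(h^\infty)$, and so is $(1-\psi_0)\phi(1-\Psi)$
for every $\phi\in C^\infty(\Gamma)$. By (\ref{eqv}), (\ref{bv}) and Lemma
\ref{high}, the three functions
$$-h^2\tilde v''+(p-i\theta)\tilde v,\qquad\tilde v(0)-\gamma f,\qquad
\gamma h\tilde v'(0)+g+h\vartheta f$$
are therefore $O(h^\infty)F$ in $L^2$.

We apply Proposition \ref{riccati} to $\tilde v$, with $\gamma k$ in place of
$k$. Using Lemma \ref{L22} and
$h\|f\|\|k\|\lesssim\eps^3\|f\|_P\|k\|_P$, we get
$$|\la g-e^{-i\pi/4}Yf,k\ra|\lesssim
\left(\eps^3\|f\|_P+O(h^\infty)F\right)\|k\|_P.$$
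In particular $\|g\|\lesssim\|f\|+O(h^\infty)F$. By Lemma \ref{high} the same
bound holds for $\|f\|_{H^1}$. Hence
$F\lesssim\|f\|\lesssim\theta^{-1/2}\|f\|_P$, and (\ref{DNest}) follows.
\eproof

\section{Proof of Proposition \ref{model}}

After exchanging the indices if necessary, we may suppose $0<\kappa<1$. In this
section constants depend only on $\kappa$, locally uniformly. For $t\in\R$ put
$$Z(t)=\theta+it,\qquad\phi(t)=\arg Z(t),\qquad
\alpha=\cos\left(\tfrac\pi4-\tfrac\phi2\right),\qquad
\beta=\cos\left(\tfrac\pi4+\tfrac\phi2\right).$$
The functions $\alpha,\beta$ are positive and monotone, and
\begin{equation}\label{ab}
\begin{gathered}
\alpha^2+\beta^2=1,\qquad 2\alpha\beta=\theta/|Z|,\qquad
\omega:=e^{i\phi/2}=\alpha e^{i\pi/4}+\beta e^{-i\pi/4},\\
\re(e^{-i\pi/4}Z^{1/2})=|Z|^{1/2}\alpha,\qquad
\re(e^{i\pi/4}Z^{1/2})=|Z|^{1/2}\beta,\\
\re(\omega Z^{1/2})=\theta|Z|^{-1/2}.
\end{gathered}
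\end{equation}
We use the invariance of the Weyl calculus under affine symplectic maps
\cite[Theorem 18.5.9]{Ho}. If $\ell_1$ and $\ell_2$ commute, we may suppose that
both are multiplication operators. The quantity
$$\re(\omega(\ell_2)X_1)=|X_1|\left(\alpha(\ell_2)\beta(\ell_1)
+\beta(\ell_2)\alpha(\ell_1)\right)$$
is at least $\theta|X_2|^{-1}$, by the arithmetic--geometric mean inequality. It
is also at least $\frac12\theta|X_1|^{-1}$, by (\ref{basic}). Thus
$\re(\omega(\ell_2)T)\gtrsim\theta(|X_1|^{-1}+|X_2|^{-1})$, which gives
(\ref{modelest}).

If they do not commute, we may suppose $\ell_1=\pm sD_{x_1}$ and $\ell_2=sx_1$,
with $s>0$. The estimate is unchanged when $\theta,\ell_1,\ell_2$ are divided by
$s$, and the other variables are parameters. The map
$f(x)\mapsto\overline{f(-x)}$ exchanges the two signs. It remains to treat, for
all $\theta>0$, the operators
$$X_1=(\theta+\partial_x)^{1/2},\qquad X_2=(\theta+ix)^{1/2}\qquad
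\mbox{on }L^2(\R).$$
By density we may take $f\in C_0^\infty(\R)$. We write $\|\cdot\|_j$ for
$\|\cdot\|_{\ell_j}$, and ${\cal H}$ for the space of compactly supported
functions in $H^{1/4}(\R)$, with the usual Sobolev norm. Three facts will be
used repeatedly.

(i) Multiplication by a function of bounded variation is bounded for
$\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{H^{1/4}}$. Its norm is at most a
constant times the supremum plus the total variation. Indeed, the weights
$|Z(\xi)|^{\pm1/2}$ satisfy the $A_2$ condition uniformly in $\theta$, so the
Hilbert transform is uniformly bounded in the corresponding weighted spaces
\cite{HMW}. This treats the functions ${\bf 1}_{x<t}$, and the general case
follows by superposition.

(ii) We have
\begin{equation}\label{kernel}
X_1f(x)=\frac1{2\sqrt\pi}\int_0^\infty
\left(f(x)-e^{-\theta s}f(x-s)\right)s^{-3/2}ds.
\end{equation}
Hence $T$ is causal: $\la Tf,g\ra=0$ if $f,g\in{\cal H}$ are supported in
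$[t,\infty)$ and $(-\infty,t]$ respectively.

(iii) The reflection $\check f(x)=f(-x)$ preserves $\|\cdot\|_*$ and conjugates
$T$ to $T^*$.

\begin{lemma}\label{outer}
There is $R\ge1$ with the following property. If $f\in{\cal H}$, and either
$\theta\ge R$ or $\supp f\subset(-\infty,-R]$, then
$\|f\|_*^2\lesssim\re\la\omega(x)Tf,f\ra$.
\end{lemma}

{\it Proof.} Put $f_\alpha=\alpha(x)^{1/2}f$ and $f_\beta=\beta(x)^{1/2}f$. By
(\ref{ab}), $\re\la\omega X_2f,f\ra=\|f\|_2^2$ and
$\re\la\omega X_1f,f\ra={\cal Q}+{\cal R}$, where
\begin{align*}
{\cal Q}&=\la|X_1|\beta(D_x)f_\alpha,f_\alpha\ra
+\la|X_1|\alpha(D_x)f_\beta,f_\beta\ra,\\
|{\cal R}|&\le|\la[\alpha^{1/2},X_1]f,f_\alpha\ra|
+|\la[\beta^{1/2},X_1]f,f_\beta\ra|.
\end{align*}
The product of the two Fourier multipliers in ${\cal Q}$ is the constant
$\theta/2$. So the Cauchy--Schwarz inequality gives
$${\cal Q}\ge2(\theta/2)^{1/2}\la f_\alpha,f_\beta\ra=\|f\|_2^2.$$
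By (\ref{basic}) we also have
$2{\cal Q}\ge\|f_\alpha\|_1^2+\|f_\beta\|_1^2$. Since
$f=\alpha^{3/2}f_\alpha+\beta^{3/2}f_\beta$, (i) yields
${\cal Q}\gtrsim\|f\|_1^2$.

To bound ${\cal R}$, use (\ref{kernel}) and the inequality
$A|A-B|\le|A^2-B^2|$ for $A,B>0$. They give
$$|{\cal R}|\lesssim\iint_{r<x}|\phi(x)-\phi(r)|\,(x-r)^{-3/2}e^{-\theta(x-r)}
|f(x)||f(r)|\,dr\,dx.$$
For $r<x$ in $\supp f$ we claim that
$$|\phi(x)-\phi(r)|e^{-\theta(x-r)}\lesssim\frac{\theta(x-r)}{|Z(x)||Z(r)|}.$$
If $x<0$, the right side is the sine of $\phi(x)-\phi(r)\in[0,\pi/2]$, and the
claim follows. If $\theta\ge1$, it follows from $\phi'=\theta|Z|^{-2}$, because
$|Z(x)|,|Z(r)|\le(1+\theta(x-r))|Z(t)|$ for $r\le t\le x$.

On $\supp f$ we have $2|Z(x)|\ge R+|x|$. By Schur's test, the kernel
$$|x-r|^{-1/2}(R+|x|)^{-3/4}(R+|r|)^{-3/4}$$
defines an operator of norm $O(R^{-1})$ on $L^2$. Applying this to
$\theta^{1/2}|Z|^{-1/4}|f|$, we get $|{\cal R}|\le CR^{-1}\|f\|_2^2$.
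Altogether $\re\la\omega Tf,f\ra\ge(1-\kappa-C/R){\cal Q}$, and we take $R$
large.
\eproof

For $\theta\ge R$, Lemma \ref{outer} and (i) prove (\ref{modelest}). From now on
$\theta\le R$. We will cut the line into three intervals, and must control their
interaction. For $f\in{\cal H}$ define
$$J_\sigma(t)=\int_{-\infty}^te^{-\sigma(t-r)}f(r)\,dr,\qquad
N_t(f)^2=\int_\theta^\infty\sigma^{1/2}|J_\sigma(t)|^2d\sigma.$$
Thus $J_\sigma=(\partial_x+\sigma)^{-1}f$. The inequalities of Hilbert and Hardy
give
\begin{equation}\label{hardy}
N_t(f)^2\lesssim\int|t-r|^{-1/2}|f(r)|^2dr\lesssim\|f\|_{H^{1/4}}^2.
\end{equation}
The quantity $N_t(f)$ depends only on $f_t:={\bf 1}_{x<t}f$, and it decreases in
$t$ to the right of $\supp f$. In (\ref{kernel}) we may write $s^{-3/2}$ as a
multiple of $\int_0^\infty\tau^{1/2}e^{-\tau s}d\tau$. This shows that
\begin{equation}\label{hankel}
|\la Tf,g\ra|\le N_t(f)N_{-t}(\check g)\quad\mbox{if }
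\supp f\subset(-\infty,t],\ \supp g\subset[t,\infty).
\end{equation}

\begin{lemma}\label{memory}
Let $f\in{\cal H}$. Suppose that $|\la Tf,g\ra|\le{\cal D}\|g\|_*$ for all
$g\in{\cal H}$ supported in $(-\infty,-R]$. Then there is $t\in[-R-1,-R]$ such
that $\|f_t\|_*+N_t(f)\lesssim{\cal D}$.
\end{lemma}

{\it Proof.} Throughout the proof $t\le-R$. By causality,
$\la Tf_t,g\ra=\la Tf,g\ra$ for $g$ supported in $(-\infty,t]$. So Lemma
\ref{outer} gives $\|f_t\|_*\lesssim{\cal D}$. On the negative axis
$|Z|^{1/2}\alpha\lesssim\theta|Z|^{-1/2}$, and hence
$$\la|X_1|\alpha(D_x)f_t,f_t\ra=\re\left(e^{-i\pi/4}\la Tf,f_t\ra\right)
+\kappa\la|X_2|\alpha(x)f_t,f_t\ra\lesssim{\cal D}^2.$$
Since $\alpha\ge1/\sqrt2$ on the positive axis, we deduce
$\int_0^\infty s^{1/2}|\widehat{f_t}(s)|^2ds\lesssim{\cal D}^2$. Put
$E_\sigma(t)=\int_\sigma^{2\sigma}s^{1/2}|\widehat{f_t}(s)|^2ds$. Then
\begin{equation}\label{Es}
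\sup_{\sigma>0}E_\sigma(t)+\int_0^\infty E_\sigma(t)\frac{d\sigma}\sigma
\lesssim{\cal D}^2.
\end{equation}
We have $|J_{-is}(t)|=|\widehat{f_t}(s)|$ and
$J_\sigma=J_{-is}-(\sigma+is)(\partial_x+\sigma)^{-1}J_{-is}$. Squaring and
averaging over $s\in[\sigma,2\sigma]$, we obtain
\begin{equation}\label{Js}
\sigma^{3/2}|J_\sigma(t)|^2\lesssim E_\sigma(t)
+\sigma\int_{-\infty}^te^{-\sigma(t-r)}E_\sigma(r)\,dr\lesssim{\cal D}^2.
\end{equation}
The first inequality in (\ref{Js}), together with (\ref{Es}), gives
$$\int_{-R-1}^{-R}\int_1^\infty\sigma^{1/2}|J_\sigma(t)|^2d\sigma\,dt\lesssim
\int_{-\infty}^{-R}e^{r+R}\int_1^\infty E_\sigma(r)\frac{d\sigma}\sigma\,dr
\lesssim{\cal D}^2.$$
So the part $\sigma\ge1$ of $N_t(f)^2$ is $O({\cal D}^2)$ for some
$t\in[-R-1,-R]$.

For $\theta\le\sigma\le1$ we improve (\ref{Js}) by using the equation once more.
Put $Z_1=\theta+\partial_x$ and
$$I_\sigma=X_1J_\sigma=\frac1\pi\int_0^\infty
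\tau^{-1/2}Z_1(Z_1+\tau)^{-1}J_\sigma\,d\tau\in H^{3/4}(\R).$$
We have
$$Z_1(Z_1+\tau)^{-1}J_\sigma=\left(1-\tau(Z_1+\tau)^{-1}\right)J_\sigma
=\left(1-(\sigma-\theta)(\partial_x+\sigma)^{-1}\right)J_{\theta+\tau}.$$
Both operators in parentheses are convolutions with measures on $[0,\infty)$ of
mass at most $2$. By (\ref{Js}),
$$|I_\sigma(t)|\lesssim{\cal D}\int_0^\infty
\tau^{-1/2}\max\{\tau,\sigma\}^{-3/4}d\tau\lesssim\sigma^{-1/4}{\cal D}.$$
Choose $t_0<\min\{t,\inf\supp f\}$, and define $g\in{\cal H}$ by
$\bar g(r)={\bf 1}_{[t_0,t]}(r)e^{-\sigma(t-r)}Z(r)^{-1/2}$. Then
$$\kappa J_\sigma(t)=\la X_1f,g\ra-\la Tf,g\ra.$$
Since $X_1f=(\partial_x+\sigma)I_\sigma$, integration by parts gives
$$\la X_1f,g\ra=I_\sigma(t)Z(t)^{-1/2}
-\int_{-\infty}^te^{-\sigma(t-r)}I_\sigma(r)(Z^{-1/2})'(r)\,dr
=O(\sigma^{-1/4}{\cal D}).$$
Also $\|g\|_*\lesssim\|g\|_{L^2}\lesssim\sigma^{-1/2}$. Hence
$|J_\sigma(t)|\lesssim\sigma^{-1/2}{\cal D}$, and the part
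$\theta\le\sigma\le1$ of $N_t(f)^2$ is $O({\cal D}^2)$ for every $t\le-R$.
\eproof

We can now finish the proof. Let $f\in C_0^\infty(\R)$, and let ${\cal D}$ be
the supremum in (\ref{modelest}). For a compact interval $I$, denote by
${\cal H}_I$ the elements of ${\cal H}$ supported in $I$. By (\ref{kernel}),
$e^{-\Theta x}X_1e^{\Theta x}=(\theta+\Theta+\partial_x)^{1/2}$ for $\Theta>0$.
For $\Theta$ large in terms of $I$ and $R$, (\ref{basic}) therefore gives
\begin{equation}\label{local}
\|g\|_{H^{1/4}}^2\le C_I\re\la Tg,e^{-2\Theta x}g\ra,\qquad g\in{\cal H}_I.
\end{equation}
Take $I$ containing $\supp f$ and $[-R-1,R+1]$. By the Lax--Milgram lemma there
is $k\in{\cal H}_I$ such that
$$\la Tg,k\ra=\la g,f\ra_*,\qquad\forall g\in{\cal H}_I,$$
where $\la\cdot,\cdot\ra_*$ is the scalar product of $\|\cdot\|_*$. The constant
$C_I$ of this large interval is not used again.

If $g\in{\cal H}$ is supported in $[R,\infty)$, then (i) and (ii) give
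$|\la Tg,k\ra|=|\la{\bf 1}_Ig,f\ra_*|\lesssim\|g\|_*\|f\|_*$. By (iii), Lemma
\ref{memory} thus applies to $\check k$ as well as to $f$. We obtain
$x_0\in[-R-1,-R]$ and $x_1\in[R,R+1]$ such that $f^-={\bf 1}_{x<x_0}f$ and
$k^+={\bf 1}_{x>x_1}k$ satisfy
$$\|f^-\|_*+N_{x_0}(f^-)\lesssim{\cal D},\qquad
\|k^+\|_*+N_{-x_1}(\check k^+)\lesssim\|f\|_*.$$
Put $f^0={\bf 1}_{[x_0,x_1]}f$ and $f^+={\bf 1}_{x>x_1}f$. For
$g\in{\cal H}_{[x_0,x_1]}$, causality, (\ref{hardy}) and (\ref{hankel}) give
$$|\la Tf^0,g\ra|=|\la Tf,g\ra-\la Tf^-,g\ra|\lesssim{\cal D}\|g\|_{H^{1/4}}.$$
Using (\ref{local}) on the fixed interval $[-R-1,R+1]$, we get
$\|f^0\|_{H^{1/4}}\lesssim{\cal D}$. Consequently
$\|f^-+f^0\|_*+N_{x_1}(f^-+f^0)\lesssim{\cal D}$. Finally
$\la f^+,f\ra_*=\la Tf^+,k\ra=\la Tf^+,k^+\ra$, so by (\ref{hankel})
$$\|f\|_*^2=\la f^-+f^0,f\ra_*+\la Tf,k^+\ra-\la T(f^-+f^0),k^+\ra
\lesssim{\cal D}\|f\|_*.$$
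This is (\ref{modelest}).
\eproof

\section{Eigenvalue-free regions}

We now prove Theorem \ref{T3}. The first step is to linearize symbols. Put
$L=h^{1/3}$, and write $\hat w=(x,hD_x)$ and $w=(x_0,\xi_0)\in\R^{2d-2}$. For
$\phi_1,\phi_2\in C_0^\infty(\R^{d-1})$ define the wave packet transform
$$(W_{\phi_1,\phi_2}f)(w)=L^{1-d}\phi_1\left(\frac{hD_x-\xi_0}L\right)
\phi_2\left(\frac{x-x_0}L\right)f.$$
It maps $L^2(\R^{d-1})$ into $L^2(\R^{2d-2}_w;L^2(\R^{d-1}_x))$. By Plancherel's
theorem, $\|W_{\phi_1,\phi_2}f\|=\|\phi_1\|\|\phi_2\|\|f\|$. Fix $\phi$ with
$\|\phi\|_{L^2}=1$, so that $W=W_{\phi,\phi}$ is an isometry.

\begin{lemma}\label{linear}
For $\sigma\in C_0^\infty(\R^{2d-2})$ put
$\sigma^\sharp(w)=\sigma(w)+\nabla\sigma(w)\cdot(\hat w-w)$, and let
${\rm Op}_h(\sigma)$ be the Weyl quantization of $\sigma$. Then
$$\|W{\rm Op}_h(\sigma)-\sigma^\sharp W\|\lesssim h^{2/3}.$$
\end{lemma}

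{\it Proof.} By Fourier inversion it suffices to treat
$\sigma(w)=e^{ik\cdot w}$, with a bound $O(h^{2/3}(|k|+|k|^2))$. In this case
${\rm Op}_h(\sigma)=e^{ik\cdot\hat w}$. Conjugating $W$ by this unitary operator
translates the two functions $\phi$ by at most $h|k|/L$. Hence
$\|We^{ik\cdot\hat w}-e^{ik\cdot\hat w}W\|\lesssim h|k|/L=h^{2/3}|k|$.

Applying a component of $\hat w-w$ to $W_{\phi_1,\phi_2}$ produces operators of
the same form, multiplied by $L$ or by $h/L\le L$. By the spectral theorem and
Taylor's formula,
$$\|(e^{ik\cdot\hat w}-\sigma^\sharp)Wf\|\le\tfrac12\|(k\cdot(\hat w-w))^2Wf\|
\lesssim L^2|k|^2\|f\|.$$
Since $L^2=h^{2/3}$, the lemma follows.
\eproof

Let $(u_1,u_2)$ solve (\ref{itp}), with $\lambda$ satisfying (\ref{eps}). We
keep the notation of Theorem \ref{DN} and put $Z_j=\theta+iP_j$. Take a finite
partition $\sum_a\chi_a^2=1$ on $\Gamma$, with each $\chi_a$ supported in a
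chart. Let $U_af\in L^2(\R^{d-1})$ be the function $\chi_af$ written in this
chart and multiplied by the square root of the density of $dS$. Then
$U=(WU_a)_a$ is an isometry from $L^2(\Gamma)$ into a direct integral
${\cal K}$ of copies of $L^2(\R^{d-1})$, indexed by $(a,w)$. For small $h$ we
may restrict $x_0$ to a compact neighbourhood of $\supp\chi_a$ in the chart, so
that $b_j(x_0)$ is defined.

The operator $b_jP_j$ has a real, compactly supported principal symbol. Hence
$U_ab_jP_j={\rm Op}_h(\sigma_{j,a})U_a+O(h)$, with real symbols
$\sigma_{j,a}$ bounded in $C_0^\infty(\R^{2d-2})$. Define operators in
${\cal K}$ fibrewise by
$$\ell_j=b_j(x_0)^{-1}\sigma_{j,a}^\sharp(w),\qquad
\widetilde X_j=b_j(x_0)^{1/2}(\theta+i\ell_j)^{1/2}.$$
In each fibre $\ell_j$ is a real affine function of $(x,hD_x)$. We have
$\|Ub_j-b_j(x_0)U\|\lesssim L$. So Lemma \ref{linear} gives
\begin{equation}\label{inter}
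\|\widetilde X_j^2U-Ub_jZ_j\|\lesssim\theta h^{1/3}+h^{2/3}\lesssim\eps\theta.
\end{equation}
In particular $\|(\theta+i\ell_j)Uk\|\lesssim\|Z_jk\|$ for all $k$, and
(\ref{interp}) yields
\begin{equation}\label{Ustar}
\|U^*G\|_{P_j}\lesssim\|G\|_{\ell_j},\qquad G\in{\cal K}.
\end{equation}

Next we pass to the square roots. The bounded operator
$E_j=\widetilde X_jU-UY_j$ satisfies
$$\widetilde X_jE_j+E_jY_j=B_j,\qquad B_j:=\widetilde X_j^2U-UY_j^2.$$
By (\ref{inter}) and Lemma \ref{L22}, $\|B_j\|\lesssim\eps\theta$. The real
parts of $\widetilde X_j$ and $Y_j$ are bounded below by a positive constant
times $\theta^{1/2}$, so
$$E_j=\int_0^\infty e^{-t\widetilde X_j}B_je^{-tY_j}\,dt.$$
By (\ref{square}) with $a=1/2$, we have
$\theta\int_0^\infty\|e^{-t\widetilde X_j^*}G\|^2dt\lesssim\|G\|_{\ell_j}^2$.
Together with the last bound of Lemma \ref{L22}, this gives
\begin{equation}\label{Ej}
|\la E_jf,G\ra|\lesssim\eps\|f\|_{P_j}\|G\|_{\ell_j}.
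\end{equation}

Put $\|f\|_*^2=\sum_j\|f\|_{P_j}^2$ on $L^2(\Gamma)$, and
$\|G\|_*^2=\sum_j\|G\|_{\ell_j}^2$ on ${\cal K}$. Subtracting the two estimates
(\ref{DNest}) eliminates $g$. With (\ref{Ustar}) and (\ref{Ej}) we get
$$|\la(\widetilde X_1-\widetilde X_2)Uf,G\ra|
\le|\la(Y_1-Y_2)f,U^*G\ra|+|\la(E_1-E_2)f,G\ra|
\lesssim\eps\|f\|_*\|G\|_*.$$
In each fibre $Uf$ is a Schwartz function, and
$\widetilde X_1-\widetilde X_2=b_1(x_0)^{1/2}T$, where $T$ is the operator of
Proposition \ref{model} with $\kappa=(b_2(x_0)/b_1(x_0))^{1/2}$. By (\ref{c3}),
$\kappa$ stays in a compact subset of $(0,1)\cup(1,\infty)$. Integrating
(\ref{modelest}) over $(a,w)$ therefore gives
$\|Uf\|_*\lesssim\eps\|f\|_*$. Since $f=U^*Uf$, (\ref{Ustar}) now implies
$$\|f\|_*\lesssim\eps\|f\|_*.$$
If $\eps_0$ is small enough, then $f=0$. So $F=0$ by Theorem \ref{DN}, and
$u_1=u_2=0$ by Lemma \ref{agmon}. This proves Theorems \ref{T3} and \ref{T1},
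with $C=\eps_0^{-2}$.
\eproof

\section{Optimality of the exponent}

We prove Theorem \ref{T2}. Here $m_1=1$ and $m_2=m$. Let ${\cal Y}_\ell$ be a
spherical harmonic of degree $\ell$, and write $\mu=\mu_\ell$. Put
$$\lambda=\mu+\mu^{2/3}\zeta,\quad\im\zeta>0,\qquad r=|x|=\exp(-\mu^{-1/3}t).$$
The solution of $(\Delta+\lambda m_j)u_j=0$ with boundary value ${\cal Y}_\ell$
has the form $V_j(t){\cal Y}_\ell$, where $V_j(0)=1$ and
\begin{equation}\label{ode}
V_j''-(d-2)\mu^{-1/3}V_j'+\left(\mu^{1/3}(m_jr^2-1)+\zeta m_jr^2\right)V_j=0.
\end{equation}
The function $M_{j,\ell}(\zeta)=V_j'(0)$ is holomorphic in $\im\zeta>0$, and
$\lambda$ is a transmission eigenvalue whenever
$M_{1,\ell}(\zeta)=\kappa M_{2,\ell}(\zeta)$. Green's formula gives
\begin{equation}\label{green}
\im\zeta\int_0^\infty m_jr^d|V_j|^2dt=\im M_{j,\ell}(\zeta).
\end{equation}
As $\ell\to\infty$, the coefficients of (\ref{ode}) converge, locally uniformly
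in $(t,\zeta)$, to those of
$$V''+(\zeta-2t)V=0\quad(j=1),\qquad V''+\zeta V=0\quad(j=2).$$
Up to a factor, the only solutions in $L^2(0,\infty)$ are
$\Ai(2^{1/3}t-2^{-2/3}\zeta)$ and $e^{i\sqrt\zeta\,t}$ respectively. Neither
vanishes at $t=0$.

We now use Weyl's limit point argument. Let $\zeta_\ell\to\zeta$ with
$\im\zeta>0$, and divide $V_j$ by $(1+|M_{j,\ell}(\zeta_\ell)|^2)^{1/2}$. Every
subsequence has a further subsequence converging in $C^1_{\rm loc}$ to a
non-zero solution of the limit equation. By (\ref{green}) and Fatou's lemma,
this solution is in $L^2$. Consequently, locally uniformly in $\im\zeta>0$,
$$M_{1,\ell}(\zeta)\to2^{1/3}\frac{\Ai'(-s)}{\Ai(-s)},\qquad
M_{2,\ell}(\zeta)\to2^{1/3}i\sqrt s,\qquad s=2^{-2/3}\zeta.$$
The limiting eigenvalue equation is therefore
$$\Phi(s):=\frac{\Ai'(-s)}{i\sqrt s\,\Ai(-s)}=\kappa.$$

Let $s_0>0$ be a zero of $\Ai'(-s)$. Then $\Phi$ is holomorphic near $s_0$ and
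$\Phi(s_0)=0$. The Airy equation gives $\Phi'(s_0)=-i\sqrt{s_0}$. For small
$\kappa>0$, the equation $\Phi(s)=\kappa$ thus has a simple root
$$s_*=s_0+i\kappa s_0^{-1/2}+O(\kappa^2),$$
which lies in the upper half-plane. By Hurwitz's theorem, for large $\ell$ the
functions $M_{1,\ell}-\kappa M_{2,\ell}$ have zeros converging to
$\zeta_*=2^{2/3}s_*$. This proves Theorem \ref{T2}.
\eproof

\end{document}
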